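\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CZO}{\mathrm{CZO}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp weighted weak-type bounds for commutators with a prescribed symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for each symbol $b\in\BMO(\R^n)$, how fast the $L^p(w)\to L^{p,\infty}(w)$ norm of the $m$-th order commutator $T_b^m$ can grow with $t=[w]_{A_p}$. For $p\ge2$ and every non-degenerate Calder\'on--Zygmund operator the answer is
$$t\,\sup_Q\Big(\frac1{|Q|}\int_Q|b-b_Q|^t\Big)^{m/t}.$$
For $p<2$ one must add a term measuring the oscillation of $b$ on $t$ consecutive annuli. The resulting formula is an upper bound for every Calder\'on--Zygmund operator. It is attained by the Hilbert, Beurling and vector Riesz transforms, but not always by a single Riesz transform. We also prove that the known bound $[w]_{A_1}^{m+1}\log(e+[w]_{A_1})$ at the endpoint $p=1$ is sharp.
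\end{abstract}

\maketitle

\section{Introduction}

We study how weighted bounds for commutators depend on the symbol. For a Calder\'on--Zygmund operator (CZO) $T$ and $b\in\BMO(\R^n)$, set
$$T_b^1f=[b,T]f=bTf-T(bf),\qquad T_b^m=[b,T_b^{m-1}].$$
The $L^p$ theory of these operators goes back to Coifman, Rochberg, and Weiss \cite{CRW}. After work of Chung \cite{C}, the optimal strong-type bound $[w]_{A_p}^{(m+1)\max(1,p'-1)}$ was found by Chung, Pereyra, and P\'erez \cite{CPP}. For the weak type, fix $p\in(1,\infty)$ and $m\ge1$, and let
$$\varphi_{b,T}(t):=\sup_{[w]_{A_p}\le t}\|T_b^m\|_{L^p(w)\to L^{p,\infty}(w)}.$$
For $m=1$, P\'erez and Rivera-R\'ios \cite{PR} proved that $\varphi_{b,T}(t)\lesssim t^{\max(2,p')}$. Mair, Ram\'irez, and Stockdale \cite{MRS} recently showed, for $m=1$ and the Hilbert transform $H$, that
\begin{equation}\label{eq:MRS}
\varphi_{b_0,H}(t)\approx t^{\max(2,p')}\quad\text{and}\quad\varphi_{\log|\cdot|,H}(t)\approx t^{\max(2,\frac1p+\frac{p'}p)},
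\end{equation}
where $b_0$ is a lacunary sum of logarithms. Thus the exponent of \cite{PR} is sharp, but the growth is not determined by the size of $b$ in $\BMO$.

Our aim is to compute $\varphi_{b,T}$ for every symbol. Write $\|f\|_{r,A}=(|A|^{-1}\int_A|f|^r)^{1/r}$ and let $b_Q$ be the mean of $b$ on $Q$. With suprema over all cubes, and $s=t^{p'-1}$, define
$$\Omega_b(t):=\sup_Q\|b-b_Q\|_{t,Q},\qquad
\Psi_b(t):=\sup_Q\Big(\sum_{0\le k\le t}\|b-b_{2^kQ}\|_{s,\,2^{k+1}Q\setminus2^kQ}^{mp'}\Big)^{1/p'},$$
and
$$F_b(t):=t\,\Omega_b(t)^m+t^{1/p}\,\Psi_b(t).$$
Call $T$ \emph{elliptic} if its kernel satisfies $|K(x,y)|\gtrsim|x-y|^{-n}$. The Hilbert and Beurling transforms are elliptic.

\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$, $m\ge1$, and $T\in\CZO(\R^n)$. There is $C=C(n,p,m,T)$ such that, for every $b\in\BMO(\R^n)$ and $t\ge C$,
$$\varphi_{b,T}(t)\le C\,F_b(Ct).$$
If $T$ is elliptic, then also
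$$\varphi_{b,T}(t)\ge C^{-1}F_b(t/C).$$
The same lower bound holds for $\sum_{j=1}^n\varphi_{b,R_j}(t)$, where $R_j$ are the Riesz transforms.
\end{thm}

\noindent Since $\Psi_b(t)\lesssim t^{1/p'}\Omega_b(t^{p'-1})^m$, the second term of $F_b$ matters only for $p<2$. For $p\ge2$ ellipticity is not needed either. Following Hyt\"onen \cite{H}, but in both variables, we call $T$ \emph{non-degenerate} if for all $x\in\R^n$ and $r>0$ there are $y,y'\notin B(x,r)$ with $|K(x,y)|\gtrsim r^{-n}$ and $|K(y',x)|\gtrsim r^{-n}$. Each Riesz transform has this property.

\begin{thm}\label{thm:nondeg}
Let $T\in\CZO(\R^n)$ be non-degenerate, $m\ge1$, and $b\in\BMO(\R^n)$. If $p\in[2,\infty)$, then for large $t$
$$\varphi_{b,T}(t)\approx t\,\Omega_b(t)^m.$$
If $p\in(1,\infty)$ and $q=t^{\max(1,p'-1)}$, then for large $t$
$$\sup_{[w]_{A_p}\le t}\|T_b^m\|_{L^p(w)\to L^p(w)}\approx q\,\Omega_b(q)^m.$$
The constants and the threshold for $t$ do not depend on $b$.
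\end{thm}

\noindent In particular, let $p\ge2$. Then $\varphi_{b,T}(t)=O(t)$ exactly when $b$ is bounded. By the Garnett--Jones theorem (see Section \ref{sec:prelim}), the upper and lower limits of $\varphi_{b,T}(t)/t^{m+1}$ are both comparable to $\dist_{\BMO}(b,L^\infty)^m$. Improved upper bounds for symbols with better than exponential integrability appear, for instance, in \cite{CaR}.

The next result extends \eqref{eq:MRS} to all orders, dimensions, and non-degenerate operators. It uses the periodic symbol
$$\beta(x):=\log^+\frac1{4\dist(x_1,\Z)}.$$

\begin{cor}\label{cor:ex}
Let $T\in\CZO(\R^n)$ be non-degenerate, $p\in(1,\infty)$, $m\ge1$, and $0<\alpha\le1$. For large $t$,
$$\varphi_{\log|\cdot|,T}(t)\approx t^{\max(m+1,\frac1p+m(p'-1))}\quad\text{and}\quad\varphi_{\beta^\alpha,T}(t)\approx t^{1+\alpha m\max(1,p'-1)}.$$
Hence the optimal exponent over all symbols is $1+m\max(1,p'-1)$, and every exponent between $1$ and this one occurs.
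\end{cor}

The symbol $\beta$ is also extremal at $p=1$, where the weak type is replaced by P\'erez's $L\log L$ inequality \cite{P}. Let $\Phi_m(u)=u\log^m(e+u)$, and let $\varphi^{\rm end}_{b,T}(t)$ be the best constant in
$$w(\{|T_b^mf|>\lambda\})\le\varphi^{\rm end}_{b,T}(t)\int\Phi_m(|f|/\lambda)\,w,\qquad[w]_{A_1}\le t.$$
The estimate $\varphi^{\rm end}_{b,T}(t)\lesssim_b t^{m+1}\log(e+t)$ is due to Lerner, Ombrosi, and Rivera-R\'ios \cite{LOR} for $m=1$, and to Ib\'a\~nez-Firnkorn and Rivera-R\'ios \cite{IR} in general. To our knowledge, the necessity of the logarithm has not been shown before.

\begin{thm}\label{thm:end}
For every $m\ge1$ and large $t$, we have $\varphi^{\rm end}_{\beta,H}(t)\approx t^{m+1}\log t$.
\end{thm}

\noindent We deduce this from the theorem of Lerner, Nazarov, and Ombrosi \cite{LNO} for $H$ itself, by a homogenization argument.

Finally, one might hope that Theorem \ref{thm:main} is two-sided for all non-degenerate operators. For $p<2$ this is false.

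\begin{prop}\label{prop:riesz}
Let $m=1$ and $1<p<2$. There is $b\in\BMO(\R^2)$ such that, for large $t$,
$$\varphi_{b,R_2}(t)\approx F_b(t)\approx t^{p'}\quad\text{but}\quad\varphi_{b,R_1}(t)\lesssim t^{\max(2,\frac1p+\frac{p'}p)}=o(t^{p'}).$$
\end{prop}

\noindent For non-elliptic kernels and $p<2$, we prove a lower bound involving the kernel (Proposition \ref{prop:lower}), but no matching upper bound for arbitrary symbols. At $p=1$ we determine only the worst case.

Our lower bounds use two ideas of \cite{MRS}: testing the off-diagonal kernel in $L^{p'}(w^{1-p'})$, and making $w^{1-p'}$ singular in many annuli at once. Here the weight is adapted to an arbitrary symbol. The upper bound starts from sparse domination and a testing argument as in \cite{LSU}. Its main new step is to show that cubes on which $b$ has unusually large oscillation form a tree with few branch points.

Section \ref{sec:prelim} fixes notation and records known results. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:riesz} contains the proof of Proposition \ref{prop:riesz}.

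\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $n,p,m,T$, but not on $w$, $t$, or (outside specific examples) $b$. We write $\gamma=mp'$ and $\langle f\rangle_Q=|Q|^{-1}\int_Qf$. The maximal operator $M$ is the uncentered one over cubes. A CZO is an $L^2$-bounded operator whose kernel satisfies $|K(x,y)|\lesssim|x-y|^{-n}$ and, for some $\delta\in(0,1]$,
$$|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\lesssim\frac{|x-z|^\delta}{|x-y|^{n+\delta}}\quad\text{if }|x-z|\le\tfrac12|x-y|.$$
Off the diagonal, $T_b^m$ has kernel $K_b^m(x,y)=K(x,y)(b(x)-b(y))^m$.

The functions $\Omega_b$, $\Psi_b$, and $\varphi_{b,T}$ are nondecreasing. For $r,L\ge1$ and a dimensional constant $C$,
\begin{equation}\label{eq:JN}
|\{x\in Q:|b-b_Q|>CL\Omega_b(r)\}|\le e^{-Lr}|Q|,\qquad\Omega_b(Lr)\le CL\,\Omega_b(r).
\end{equation}
Indeed, the maximal dyadic subcubes $P$ of $Q$ with $\|b-b_Q\|_{r,P}>e\Omega_b(r)$ have total measure at most $e^{-r}|Q|$ and satisfy $|b_P-b_Q|\le2^ne\Omega_b(r)$. Iterating gives the first inequality, and integrating it gives the second. For cubes $P\subset Q$ and any constant $c$ we also have
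\begin{equation}\label{eq:avg}
|b_P-b_Q|\le(|Q|/|P|)^{1/r}\Omega_b(r),\qquad\|b-b_P\|_{r,P}\le2\|b-c\|_{r,P}.
\end{equation}

Garnett and Jones \cite{GJ} proved that $\dist_{\BMO}(b,L^\infty)$ is comparable to the infimum of those $\varepsilon$ for which $|\{x\in Q:|b-b_Q|>\lambda\}|\le e^{-\lambda/\varepsilon}|Q|$ for all $Q$ and all large $\lambda$. By \eqref{eq:JN}, this distance is $\lesssim\Omega_b(r)/r$ for every $r\ge1$. Conversely, $\Omega_b(r)\lesssim\|g\|_\infty+r\|b-g\|_{\BMO}$ for every bounded $g$. This justifies the remark after Theorem \ref{thm:nondeg}.

For a weight $w$ let $\sigma=w^{1-p'}$, $[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1}$, and $[w]_{A_1}=\|Mw/w\|_\infty$. Then $[\sigma]_{A_{p'}}=[w]_{A_p}^{p'-1}$. If $[w]_{A_p}\le t$, the sharp reverse H\"older inequality \cite{HP} gives
\begin{equation}\label{eq:RH}
\int_Q|h|w\le2w(Q)\|h\|_{Ct,Q},\qquad\int_Q|h|\sigma\le2\sigma(Q)\|h\|_{Ct^{p'-1},Q}.
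\end{equation}
The Coifman--Rochberg theorem \cite{CoR} states that
\begin{equation}\label{eq:CR}
M\big((Mh)^{1/r'}\big)\lesssim r\,(Mh)^{1/r'}\qquad(r\ge2).
\end{equation}
The quasi-norm $\|h\|_{L^{p,\infty}(w)}$ is comparable to the supremum of $w(E)^{-1/p'}\int_E|h|w$ over bounded sets $E$ of positive measure.

A family $\mathcal S$ in a dyadic lattice is \emph{sparse} if its cubes contain pairwise disjoint subsets of a fixed proportion of their measure. For such a family and a dyadic cube $R$, duality and the dyadic maximal theorem give
\begin{equation}\label{eq:count}
\Big\|\sum_{Q\in\mathcal S,\,Q\subset R}\chi_Q\Big\|_{r,R}\lesssim r\qquad(r\ge1).
\end{equation}
By \cite{LOR} and \cite[Theorem 1.1]{IR}, for $f\in C_c^\infty$ the function $|T_b^mf|$ is bounded pointwise by a constant times a sum of $3^n$ expressions
\begin{equation}\label{eq:sparse}
\sum_{Q\in\mathcal S}\Big(|b-b_Q|^m\langle|f|\rangle_Q+\langle|b-b_Q|^m|f|\rangle_Q\Big)\chi_Q
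\end{equation}
with $\mathcal S$ sparse. (The mixed terms in \cite{IR} are absorbed using $u^{m-h}v^h\le u^m+v^m$.)

We use three further known bounds for $[w]_{A_p}\le t$. The operator $\mathcal A_{\mathcal S}f=\sum_{Q\in\mathcal S}\langle f\rangle_Q\chi_Q$ has norm $\lesssim t^{\max(1,p'-1)}$ on $L^p(w)$ \cite{CMP}. The operator $M$ has strong norm $\lesssim t^{p'-1}$ and weak norm $\lesssim t^{1/p}$ \cite{B}. The maximal truncation $T^\sharp$ has weak norm $\lesssim t$ \cite{HL}.

\section{Upper bounds for a prescribed symbol}\label{sec:upper}

Fix a dyadic lattice and a weight with $[w]_{A_p}\le t$. Let $\tau$ be an integer in $[C_0t,2C_0t]$, where $C_0=C_0(n,p,m)$ is large. In this section
$$s=\tau^{p'-1},\qquad\Omega=\Omega_b(\tau),\qquad\Gamma=\tau\Omega^\gamma+\Psi_b(\tau)^{p'}.$$
We will bound the weak norm by $t^{1/p}\Gamma^{1/p'}\lesssim F_b(\tau)$. Every cube lies in an annulus $2Q\setminus Q$ of comparable measure, so \eqref{eq:avg} gives
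\begin{equation}\label{eq:single}
\Omega_b(s)^\gamma\lesssim\Gamma.
\end{equation}

A \emph{chain} is a sequence of dyadic cubes $I_0\supset\dots\supset I_\tau$, each a child of the previous one. For a chain, put
$$\mu_l=\|(b-b_{I_l})\chi_{I_l\setminus I_{l+1}}\|_{s,I_l}\qquad(0\le l<\tau).$$

\begin{lemma}\label{lem:chain}
Every chain satisfies $\sum_l\mu_l^\gamma\lesssim\Gamma$.
\end{lemma}

\begin{proof}
Let $Q=I_\tau$, $D_j=2^{j+1}Q\setminus2^jQ$, and $\nu_j=\|b-b_{2^jQ}\|_{s,D_j}$. Let $\mathcal J_l$ be the set of $j\ge0$ for which $D_j$ meets $I_l\setminus I_{l+1}$ in positive measure. Since $I_l\subset2^{\tau-l+1}Q$, every $j\in\mathcal J_l$ satisfies $j\le\tau-l$. Hence $\sum_{j\in\mathcal J_l}|D_j|\le2^n|I_l|$. By \eqref{eq:avg}, $|b_{2^jQ}-b_{I_l}|\lesssim\Omega$. Therefore
$$\mu_l\lesssim\Omega+\max_{j\in\mathcal J_l}\nu_j.$$
The annulus $D_j$ meets at most $3^n$ dyadic cubes of side $2^j\ell(Q)$. For $l<\tau-j$, the disjoint sets $I_l\setminus I_{l+1}$ are unions of such cubes. So each $j$ belongs to at most $3^n+1$ of the sets $\mathcal J_l$. Now use $\sum_{j\le\tau}\nu_j^\gamma\le\Psi_b(\tau)^{p'}$.
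\end{proof}

Define $\theta\ge\Omega$ by $\tau\theta^\gamma=\Gamma$. Call a dyadic cube $P$ \emph{heavy} if $\|b-b_P\|_{s,P}>\Lambda\theta$, where $\Lambda\ge1$ is a constant fixed in the next proof.

\begin{lemma}\label{lem:heavy}
For a dyadic cube $R$, let $V(R)$ be the union of the heavy cubes $P\subset R$ with $\ell(P)\le2^{-\tau}\ell(R)$. Then $w(V(R))\le\frac12w(R)$.
\end{lemma}

\begin{proof}
If $p\ge2$, then $s\le\tau$ and there are no heavy cubes. Assume $p<2$, so that $s\ge\tau$. Call a dyadic cube $J\subset R$ of side $2^{-\tau}\ell(R)$ \emph{marked} if $|V(R)\cap J|>2^{-\tau}|J|$. Summing \eqref{eq:avg} over the maximal heavy subcubes of a marked cube $J$, we get for every constant $c$
$$\int_J|b-c|^s\ge(\Lambda\theta/2)^s\,2^{-(n+1)\tau}|R|.$$
Consider a chain with $I_0=R$. If $I_l\setminus I_{l+1}$ contains a marked cube, it follows that $\mu_l\ge2^{-n-2}\Lambda\theta$. By Lemma \ref{lem:chain}, this happens for at most $C\Lambda^{-\gamma}\tau$ indices $l$. Fix $\Lambda$ so that this number is at most $\tau/2$.

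The marked cubes and their ancestors in $R$ thus form a tree in which every path from the root has at most $\tau/2$ branch points. Each vertex has at most $2^n$ children, so there are at most $2^{n\tau/2}$ marked cubes. Hence
$$|V(R)|\le(2^{-n\tau/2}+2^{-\tau})|R|.$$
The conclusion follows from \eqref{eq:RH} when $C_0$ is large.
\end{proof}

Now fix a dyadic cube $R$, normalize $\langle w\rangle_R=1$, and let $a=2^{n+1}$. For $i\in\Z$, let $\mathcal P_i$ be the family of maximal dyadic $P\subset R$ with $\langle w\rangle_P>a^i$, and let $U_i$ be their union. For $i<0$ we have $\mathcal P_i=\{R\}$. For $i\ge0$ and $P\in\mathcal P_i$ we have $\langle w\rangle_P\le2^na^i$, and so $|P\cap U_{i+1}|\le|P|/2$. Thus the families $\mathcal P_i$, $i\ge0$, are disjoint and their union $\mathcal P$ is sparse. For $P\in\mathcal P_i$ and $k\ge0$, set
$$\lambda_{i,P,k}=\|(b-b_P)\chi_{P\setminus U_{i+k+1}}\|_{s,P}.$$

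\begin{lemma}\label{lem:carleson}
For every $k\ge0$,
$$\sum_{i\in\Z}\sum_{P\in\mathcal P_i}a^i|P|\big(\Omega^\gamma+\lambda_{i,P,k}^\gamma\big)\lesssim(k+1)\Gamma w(R).$$
\end{lemma}

\begin{proof}
The terms with $i<0$ are handled by \eqref{eq:single}. For $i\ge0$ we have $a^i|P|\le w(P)$, and we abbreviate $\lambda_P=\lambda_{i,P,k}$. By \eqref{eq:RH} and \eqref{eq:count}, $\sum_{P\in\mathcal P}w(P)\lesssim t\,w(R)$. So the terms $\Omega^\gamma$, and the cubes that are not heavy, contribute $\lesssim t\theta^\gamma w(R)\le\Gamma w(R)$.

We claim that for every dyadic $R'\subset R$,
\begin{equation}\label{eq:block}
\sum_{P\in\mathcal P,\ P\subset R',\ \ell(P)>2^{-\tau}\ell(R')}\lambda_P^\gamma\chi_P\lesssim(k+1)\Gamma.
\end{equation}
Fix $x\in R'$ and consider the chain with $I_0=R'$ and $x\in I_\tau$. The cubes in \eqref{eq:block} containing $x$ are $P_j=I_{l_j}$ with $l_1<\dots<l_N<\tau$, and they belong to consecutive families $\mathcal P_i$. The last $k+1$ of them are handled by \eqref{eq:single}. For any other $j$, the function defining $\lambda_{P_j}$ is supported in
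$$P_j\setminus P_{j+k+1}=\bigcup_{l_j\le l<l_{j+k+1}}(I_l\setminus I_{l+1}).$$
Since $\sum_{l\ge l_j}|I_l|\le2|P_j|$ and $|b_{I_l}-b_{P_j}|\lesssim\Omega$, we get
$$\lambda_{P_j}\lesssim\Omega+\max_{l_j\le l<l_{j+k+1}}\mu_l.$$
Each $l$ lies in at most $k+1$ of these ranges, so Lemma \ref{lem:chain} proves \eqref{eq:block}.

Form a family $\mathcal G$ by starting from $R$ and adding, for each $R'\in\mathcal G$, the maximal heavy cubes $P\subset R'$ with $\ell(P)\le2^{-\tau}\ell(R')$. By Lemma \ref{lem:heavy}, $\sum_{R'\in\mathcal G}w(R')\le2w(R)$. If $P\subset R$ is heavy and $R'$ is the smallest cube of $\mathcal G$ containing it, then $\ell(P)>2^{-\tau}\ell(R')$. Integrating \eqref{eq:block} against $w$ and summing over $\mathcal G$ therefore bounds the contribution of the heavy cubes.
\end{proof}

\begin{prop}\label{prop:test}
Let $h_Q=\Omega^m+|b-b_Q|^m$. For every sparse family $\mathcal S$ and dyadic cube $R$,
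$$\Big\|\sum_{Q\in\mathcal S,\,Q\subset R}\langle w\rangle_Qh_Q\chi_Q\Big\|_{L^{p'}(\sigma)}\lesssim t^{1/p}\Gamma^{1/p'}w(R)^{1/p'}.$$
\end{prop}

\begin{proof}
By homogeneity we may assume $\langle w\rangle_R=1$. For $P\in\mathcal P_i$, let $\mathcal S_{i,P}$ consist of those $Q\in\mathcal S$ with $Q\subset P$ and $a^i<\langle w\rangle_Q\le a^{i+1}$. Put
$$N_{i,P}=\sum_{Q\in\mathcal S_{i,P}}\chi_Q,\qquad B_{i,P}=\sum_{Q\in\mathcal S_{i,P}}(\Omega^m+|b_Q-b_P|^m)\chi_Q.$$
The function to be estimated is $\lesssim\sum_i\sum_{P\in\mathcal P_i}a^ig_{i,P}$, where $g_{i,P}=|b-b_P|^mN_{i,P}+B_{i,P}$.

Let $\kappa_i=(ta^{-i})^{p'-1}$. By the $A_p$ condition, $\sigma(V)\le\kappa_i|V|$ whenever $V$ is a union of dyadic subcubes of $R$ on which $w$ has average greater than $a^i$. The superlevel sets of $N_{i,P}$ and $B_{i,P}$ are of this form. Moreover,
$$B_{i,P}\le\big(\Omega^m+M((b-b_P)\chi_P)^m\big)N_{i,P}.$$
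So \eqref{eq:count}, H\"older's inequality, and \eqref{eq:JN} give
$$\int N_{i,P}^{3p'}\sigma\lesssim\kappa_i|P|,\qquad\int B_{i,P}^{3p'/2}\sigma\lesssim\Omega^{3\gamma/2}\kappa_i|P|.$$
Let $E_{i,P,k}=P\cap(U_{i+k}\setminus U_{i+k+1})$. The same observation, and \eqref{eq:RH} with $C_0$ large, give
$$\sigma(E_{i,P,k})\le a^{-k(p'-1)}\kappa_i|P|,\qquad\int_{E_{i,P,k}}|b-b_P|^{3\gamma}\sigma\le2\lambda_{i,P,k}^{3\gamma}\kappa_i|P|.$$
Combining these four estimates by H\"older's inequality,
$$\int_{E_{i,P,k}}g_{i,P}^{p'}\sigma\lesssim a^{-k(p'-1)/3}\big(\Omega^\gamma+\lambda_{i,P,k}^\gamma\big)\kappa_i|P|.$$

For fixed $(i,P)$ the sets $E_{i,P,k}$, $k\ge0$, cover $P$ up to a null set. For fixed $k$ they are pairwise disjoint. Since $a^{ip'}\kappa_i=t^{p'-1}a^i$, the norm in question is at most a constant times
$$t^{1/p}\sum_{k\ge0}a^{-k/(3p)}\Big(\sum_i\sum_{P\in\mathcal P_i}a^i|P|\big(\Omega^\gamma+\lambda_{i,P,k}^\gamma\big)\Big)^{1/p'}.$$
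Lemma \ref{lem:carleson} finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $E$ be bounded, put $e_Q=w(E\cap Q)/w(Q)$, and fix $\eta\in(1/p',1)$. By H\"older's inequality, \eqref{eq:RH}, and \eqref{eq:JN},
\begin{equation}\label{eq:eQ}
\int_{E\cap Q}|b-b_Q|^mw\lesssim\Omega^me_Q^\eta\,w(Q).
\end{equation}
Hence the integral of \eqref{eq:sparse} against $w\chi_E$ is $\lesssim\sum_{Q\in\mathcal S}e_Q^\eta\langle w\rangle_Q\int_Qh_Q|f|$.

For $l\ge1$, the maximal dyadic cubes $R$ with $e_R>2^{-l}$ are disjoint and satisfy $\sum w(R)\le2^lw(E)$. Every $Q$ with $2^{-l}<e_Q\le2^{1-l}$ lies in one of them. Applying Proposition \ref{prop:test} on each $R$, and then H\"older's inequality, we obtain
$$\int_E|T_b^mf|w\lesssim t^{1/p}\Gamma^{1/p'}\|f\|_{L^p(w)}\sum_{l\ge1}2^{-l\eta}\big(2^lw(E)\big)^{1/p'}.$$
The series converges because $\eta>1/p'$.
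\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:nondeg}]
For $p\ge2$ we have $F_b(Ct)\lesssim t\Omega_b(t)^m$ by \eqref{eq:JN}, which gives the weak-type bound. For the strong type, pair \eqref{eq:sparse} with $|g|w$, where $g\in L^{p'}(w)$. Fix $r\in(1,p')$ and let $M_w$ be the dyadic maximal operator with respect to $w$. As in \eqref{eq:eQ},
$$\int_Q|b-b_Q|^m|g|w\lesssim\Omega_b(t)^m\int_Q(M_w|g|^r)^{1/r}w.$$
So the first half of \eqref{eq:sparse} has norm $\lesssim\Omega_b(t)^m\|\mathcal A_{\mathcal S}\|_{L^p(w)\to L^p(w)}\lesssim q\,\Omega_b(t)^m$. The second half is its adjoint. The same argument in $L^{p'}(\sigma)$ bounds its norm by $Cq\,\Omega_b(t^{p'-1})^m$.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{A general lower bound}
By monotonicity we may assume that $t$ is a large integer. We may also assume that $b$ is not constant. Let $s=t^{p'-1}$. Given a cube $Q$, write $Q_0=\frac14Q$ and $D_k=2^{k+1}Q\setminus2^kQ$. For $\psi$ in every $L^r_{\rm loc}(\R^n\setminus\frac12Q)$, $r<\infty$, set
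$$\|\psi\|_Q:=\Big(\sum_{k=0}^t\big(|D_k|\,\|\psi\|_{s,D_k}\big)^{p'}\Big)^{1/p'}.$$

\begin{lemma}\label{lem:weight}
Let $G\subset Q_0$ satisfy $|G|\ge e^{-C_1t}|Q|$, and let $\psi$ be as above. There is a weight $w$ with $[w]_{A_p}\lesssim t$ and $w\approx1$ on $G$ such that
$$|G|^{1/p}\,\|\psi\chi_{2^{t+1}Q\setminus Q}\|_{L^{p'}(\sigma)}\gtrsim t^{1/p}\|\psi\|_Q.$$
The constants may depend on $C_1$.
\end{lemma}

\begin{proof}
Let $r=2s$. By duality, choose $g\ge0$ supported in $2^{t+1}Q\setminus Q$ such that, for $0\le k\le t$,
$$\|g\|_{r',D_k}\le1,\qquad\frac1{|D_k|}\int_{D_k}|\psi|^{p'}g=\|\psi\|_{p'r,D_k}^{p'}\ge\|\psi\|_{s,D_k}^{p'}.$$
Define
$$u=\chi_G+t^{-1}(M\chi_G)^{1/t'},\qquad v=1+g+r^{-1}\big(M(g^{r'})\big)^{1/r'},\qquad w=uv^{1-p}.$$
By \eqref{eq:CR}, $[u]_{A_1}\lesssim t$ and $[v]_{A_1}\lesssim r$. Since $\int_{2^kQ}g^{r'}\le|2^kQ|$ for all $k\ge0$ and $g=0$ on $Q$, we have $M(g^{r'})\lesssim1$ on $\frac12Q$. In particular $w\approx1$ on $G$.

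As $\sigma=u^{1-p'}v$, every cube $P$ satisfies
$$\langle w\rangle_P\langle\sigma\rangle_P^{p-1}\le\frac{\langle u\rangle_P}{\operatorname{ess\,inf}_Pu}\Big(\frac{\langle v\rangle_P}{\operatorname{ess\,inf}_Pv}\Big)^{p-1}.$$
Suppose $3P$ meets the interior of $\frac12Q$. Then \eqref{eq:CR} and the bound for $M(g^{r'})$ give $\langle v\rangle_{3P}\lesssim1$. Since $v\ge1$, the product is $\lesssim[u]_{A_1}\lesssim t$. Otherwise $u(x)\approx t^{-1}(|G|/|x-x_Q|^n)^{1/t'}$ on $P$, where $x_Q$ is the center of $Q$, and this is comparable to a constant on $P$. The product is then $\lesssim r^{p-1}\approx t$. Thus $[w]_{A_p}\lesssim t$.

For $k\le t$ we have $(|D_k|/|G|)^{1/t}\lesssim1$, so $u\lesssim|G|/(t|D_k|)$ on $D_k$. Hence $\sigma\gtrsim(t|D_k|/|G|)^{p'-1}g$ on $D_k$. Integrating against $|\psi|^{p'}$ and summing in $k$ gives the lemma.
\end{proof}

\begin{prop}\label{prop:lower}
Fix $L\ge1$. For every cube $Q$ there is a set $Z\subset Q_0$, independent of $T$, with $|Z|\le e^{-Lt}|Q_0|$ and the following property. For $z\in Q_0\setminus Z$ and $T\in\CZO(\R^n)$,
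$$\max_{0\le k\le t+1}|b(z)-b_{2^kQ}|\lesssim\Omega_b(t),\qquad t^{1/p}\|K_b^m(z,\cdot)\|_Q\lesssim\varphi_{b,T}(Ct)+\Omega_b(t)^m.$$
The constants may depend on $L$.
\end{prop}

\begin{proof}
By \eqref{eq:JN}, $|b-b_{Q_0}|\lesssim\Omega_b(t)$ on $Q_0$ outside a set $Z_0$ of measure at most $e^{-(L+1)t}|Q_0|$. Together with \eqref{eq:avg}, this gives the first estimate. Partition $Q_0\setminus Z_0$ into $N\le e^{Ct}$ sets, each of diameter at most $2^{-t}\ell(Q)$, on each of which $b$ oscillates by at most $2^{-t}\Omega_b(t)$. Let $Z$ be the union of $Z_0$ and of the pieces of measure less than $e^{-(L+1)t}|Q_0|/N$.

Let $z\in Q_0\setminus Z$, let $G$ be the piece containing $z$, and put
$$\psi(y)=\frac1{|G|}\int_GK_b^m(x,y)\,dx.$$
Take $w$ from Lemma \ref{lem:weight}. For bounded $f$ supported in $2^{t+1}Q\setminus Q$, using $w\approx1$ on $G$,
$$\Big|\int\psi f\Big|=\Big|\frac1{|G|}\int_GT_b^mf\Big|\lesssim|G|^{-1/p}\varphi_{b,T}(Ct)\|f\|_{L^p(w)}.$$
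Duality and Lemma \ref{lem:weight} yield $t^{1/p}\|\psi\|_Q\lesssim\varphi_{b,T}(Ct)$.

For $y\in D_k$, the kernel estimates and the choice of $G$ give
$$|D_k|\,|\psi(y)-K_b^m(z,y)|\lesssim2^{-\delta t}\big(|b(y)-b(z)|+\Omega_b(t)\big)^m.$$
Also $\|b-b(z)\|_{ms,D_k}\lesssim\Omega_b(ms)+\Omega_b(t)\lesssim t^{p'}\Omega_b(t)$ by \eqref{eq:JN}. Therefore
$$t^{1/p}\|\psi-K_b^m(z,\cdot)\|_Q\lesssim t^{1+\gamma}2^{-\delta t}\Omega_b(t)^m\lesssim\Omega_b(t)^m.\qedhere$$
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:nondeg}}

\begin{lemma}\label{lem:nd}
Let $T$ be non-degenerate. There is $c>0$ such that, for every $Q$ and large $t$, at least $ct$ of the annuli $D_0,\dots,D_t$ contain a cube $W_k$ with $|W_k|\ge c|D_k|$ and
$$|K(z,y)|\ge c|D_k|^{-1}\qquad(z\in Q,\ y\in W_k).$$
\end{lemma}

\begin{proof}
Let $r=2^j\ell(Q)$. Choose $y_j\notin B(x_Q,r)$ with $|K(x_Q,y_j)|\gtrsim r^{-n}$. The size condition forces $|y_j-x_Q|\approx r$. If $j$ exceeds a fixed constant, smoothness gives $|K(z,y)|\gtrsim r^{-n}$ for $z\in Q$ and $y\in B(y_j,c'r)$. This ball contains a cube of comparable size lying in a single $D_k$, with $|k-j|\lesssim1$.
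\end{proof}

\begin{prop}\label{prop:Omega}
If $T$ is non-degenerate and $p\in(1,\infty)$, then $\varphi_{b,T}(Ct)\gtrsim t\,\Omega_b(t)^m$ for large $t$.
\end{prop}

\begin{proof}
Write $\Omega=\Omega_b(t)$ and choose $Q$ with $\|b-b_{Q_0}\|_{t,Q_0}\ge\Omega/2$. Take $Z$ from Proposition \ref{prop:lower}, with $L$ a large dimensional constant, and fix $z_1\in Q_0\setminus Z$.

We claim that some $z_2\in Q_0\setminus Z$ has $|b(z_2)-b(z_1)|\ge\Omega/8$. Suppose not. Since $|Z|\le|Q_0|/2$, we get $|b_{Q_0}-b(z_1)|\le3\Omega$. By H\"older's inequality and \eqref{eq:JN},
$$\|b-b(z_1)\|_{t,Q_0}\le\Omega/8+e^{-L/2}\big(\Omega_b(2t)+3\Omega\big)<\Omega/4$$
for large $L$. This contradicts \eqref{eq:avg} and the choice of $Q$.

Consequently $|b(z_1)-b(y)|^m+|b(z_2)-b(y)|^m\gtrsim\Omega^m$ for every $y$. Lemma \ref{lem:nd} gives
$$\|K_b^m(z_1,\cdot)\|_Q+\|K_b^m(z_2,\cdot)\|_Q\gtrsim t^{1/p'}\Omega^m.$$
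By Proposition \ref{prop:lower}, $t\Omega^m\lesssim\varphi_{b,T}(Ct)+\Omega^m$. The last term is absorbed for large $t$.
\end{proof}

In particular, for non-degenerate $T$ the second estimate of Proposition \ref{prop:lower} becomes
\begin{equation}\label{eq:lower}
t^{1/p}\|K_b^m(z,\cdot)\|_Q\lesssim\varphi_{b,T}(Ct)\qquad(z\in Q_0\setminus Z).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
An elliptic operator is non-degenerate. For any $Q$, $z\in Q_0\setminus Z$, and $0\le k\le t$, ellipticity and the first estimate of Proposition \ref{prop:lower} give
$$\|b-b_{2^kQ}\|_{s,D_k}^m\lesssim|D_k|\,\|K_b^m(z,\cdot)\|_{s,D_k}+\Omega_b(t)^m.$$
Take the $\ell^{p'}$ norm in $k$ and the supremum over $Q$. Then \eqref{eq:lower} and Proposition \ref{prop:Omega} yield $F_b(t)\lesssim\varphi_{b,T}(Ct)$. The argument applies to the Riesz transforms together, since $Z$ does not depend on the operator and their kernels satisfy $\sum_j|K_j(x,y)|\gtrsim|x-y|^{-n}$.
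\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:nondeg}]
For $p\ge2$, both bounds follow from Proposition \ref{prop:Omega} and \eqref{eq:JN}. For $p<2$, the norm of $T_b^m$ on $L^p(w)$ equals that of $(T^{\rm tr})_b^m$ on $L^{p'}(\sigma)$, where the transpose $T^{\rm tr}$ is non-degenerate. Since $[w]_{A_p}\le t$ if and only if $[\sigma]_{A_{p'}}\le q$, the case $p'>2$ applies.
\end{proof}

\subsection{Proof of Corollary \ref{cor:ex}}
Let $b=\log|\cdot|$, so that $\Omega_b(r)\approx r$. If $0\in\frac12Q$ or $0\notin4Q$, then $|b-b_Q|\lesssim1$ on $2Q\setminus Q$. Thus all but three terms in the sum defining $\Psi_b(t)$ are $O(1)$, and the others are $O(s^\gamma)$. This gives
\begin{equation}\label{eq:logF}
F_b(t)\lesssim t^{m+1}+t^{1/p}s^m.
\end{equation}
Proposition \ref{prop:Omega} gives the lower bound $t^{m+1}$. Next choose $x_0$ with $K(x_0,0)\ne0$. Fix a small cube $Q$ centered at $x_0$ and a small ball $B$ centered at $0$ such that $|K|\gtrsim1$ on $Q\times B$. Then $\|K_b^m(z,\cdot)\|_Q\gtrsim s^m$ for $z\in Q_0$ and large $t$. So \eqref{eq:lower} gives the lower bound $t^{1/p}s^m$.

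Now let $b=\beta^\alpha$. Since $\beta\in\BMO$ and $|u^\alpha-v^\alpha|\le|u-v|^\alpha$, we have $\Omega_b(r)\lesssim r^\alpha$. The upper bound follows from Theorem \ref{thm:main}. In a cube $W$ of side at least $2$, the function $b$ vanishes on a fixed proportion of $W$ and is at least $r^\alpha$ on a proportion $\gtrsim e^{-r}$. Hence $\|b-c\|_{r,W}\gtrsim r^\alpha$ for every constant $c$. Proposition \ref{prop:Omega} therefore gives the lower bound $t^{1+\alpha m}$. For a large cube $Q$, Lemma \ref{lem:nd} gives $\|K_b^m(z,\cdot)\|_Q\gtrsim t^{1/p'}s^{\alpha m}$, and \eqref{eq:lower} gives the lower bound $ts^{\alpha m}$. \qed

\subsection{Proof of Theorem \ref{thm:end}}
The upper bound is \cite[Theorem 3.1]{IR}. For the lower bound we use \cite[Theorem 1.1]{LNO}, which states that
$$\sup_{[w]_{A_1}\le t}\|H\|_{L^1(w)\to L^{1,\infty}(w)}\gtrsim t\log(e+t).$$
So there are a weight with $[w]_{A_1}\le t$ and a bounded, compactly supported $f$ such that
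$$w(\{|Hf|>1\})\gtrsim A\,t\log t,\qquad A:=\|f\|_{L^1(w)}>0.$$

\subsubsection{Construction of the test function}
Let $I_j$ be the maximal dyadic intervals with $\langle|f|\rangle_{I_j}>1$. By \eqref{eq:CR} with $r=2$, there are sets $J_j\subset I_j$ with $|J_j|\ge|I_j|/2$ on which $Mw\lesssim\inf_{I_j}Mw$. Let $g=f$ off $\bigcup I_j$, and let $g=|J_j|^{-1}(\int_{I_j}f)\chi_{J_j}$ on $I_j$. Then
$$|g|\le4,\qquad\int|g|Mw\lesssim\int|f|Mw\le At.$$
Each $h_j=(f-g)\chi_{I_j}$ has mean zero, so the usual Calder\'on--Zygmund estimate gives
$$w(\{|H(f-g)|>\tfrac12\})\lesssim\sum_j\Big(w(3I_j)+\int_{\R\setminus3I_j}|Hh_j|w\Big)\lesssim\sum_j\inf_{I_j}Mw\int_{I_j}|f|\le At.$$
For large $t$ this is negligible compared with $At\log t$. After mollifying $g$, and using the weak type of $H$ on $L^1(w)$, we may assume that $g\in C_c^\infty$, $|g|\le4$, and
\begin{equation}\label{eq:g}
\int|g|Mw\lesssim At,\qquad w(E)\gtrsim At\log t,\qquad E:=\{|Hg|>\tfrac14\}.
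\end{equation}
Note that $E$ is open.

Fix a smooth, even, $1$-periodic function $\zeta$ of mean one supported in $\{\beta=0\}$. Put $f_\varepsilon(x)=g(x)\zeta(x/\varepsilon)$. For $k\in\Z\setminus\{0\}$, the Fourier transform shows that $H(ge^{2\pi ik\cdot/\varepsilon})$ differs from $-i\operatorname{sgn}(k)ge^{2\pi ik\cdot/\varepsilon}$ by at most $2\int_{|\xi|\ge1/\varepsilon}|\widehat g|$. Expanding $\zeta$ in its Fourier series, we find that
$$Hf_\varepsilon-Hg-g\,\widetilde\zeta(\cdot/\varepsilon)\to0\quad\text{uniformly as }\varepsilon\to0.$$
Here the conjugate function $\widetilde\zeta$ is smooth, odd, and periodic, so it vanishes on $\Z$. Let $G_\varepsilon=\{x:\dist(x/\varepsilon,\Z)\le e^{-t}/4\}$. For large $t$ and small $\varepsilon$, it follows that $|Hf_\varepsilon|>1/8$ on $E\cap G_\varepsilon$.

The symbol $\beta_\varepsilon=\beta(\cdot/\varepsilon)$ satisfies $\beta_\varepsilon f_\varepsilon=0$, and $\beta_\varepsilon\ge t$ on $G_\varepsilon$. Therefore
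\begin{equation}\label{eq:big}
|H_{\beta_\varepsilon}^mf_\varepsilon|=\beta_\varepsilon^m|Hf_\varepsilon|>\lambda:=t^m/8\quad\text{a.e. on }E\cap G_\varepsilon.
\end{equation}

\subsubsection{Construction of the weight}
Let $\rho(x)=t^{-1}\dist(x,\Z)^{1/t-1}$. Then $[\rho]_{A_1}\lesssim t$, the mean of $\rho$ is at most $2$, and $\rho\le4/t$ on $\{\beta=0\}$. Also $\int_{|x|\le e^{-t}/4}\rho\gtrsim1$. On each cell $I=\varepsilon[j-\frac12,j+\frac12)$, $j\in\Z$, define
$$v_\varepsilon(x)=t^{-1}\langle Mw\rangle_I+\langle w\rangle_I\,\rho(x/\varepsilon).$$
Since $Mw\le tw$, we have $v_\varepsilon(I)\le3w(I)$. Moreover, for any interval $J'\supset I$,
\begin{equation}\label{eq:cell}
\langle w\rangle_{J'}\le\langle Mw\rangle_I\le t\,v_\varepsilon\quad\text{on }I.
\end{equation}

We check that $[v_\varepsilon]_{A_1}\lesssim t$. Let $J$ be an interval and let $x\in J$ lie in the cell $I$. If $|J|\ge\varepsilon$, all cells meeting $J$ lie in $3J$. So $\langle v_\varepsilon\rangle_J\le9\langle w\rangle_{3J}\le9tv_\varepsilon(x)$ by \eqref{eq:cell}. If $|J|<\varepsilon$, the $A_1$ bound for $\rho$ gives $v_\varepsilon(J\cap I)\lesssim t|J|v_\varepsilon(x)$. In this case $J$ meets at most one other cell $I'$, and it then contains an endpoint of $I'$. Thus $\int_{J\cap I'}\rho(\cdot/\varepsilon)\lesssim|J|$, and by \eqref{eq:cell}
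$$v_\varepsilon(J\cap I')\lesssim|J|\langle w\rangle_{I'}\le2|J|\langle w\rangle_{I\cup I'}\le2t|J|v_\varepsilon(x).$$

\subsubsection{Proof of the lower bound}
On the support of $f_\varepsilon$ in a cell $I$ we have $v_\varepsilon\le5t^{-1}\langle Mw\rangle_I$. On the other hand, $v_\varepsilon(I\cap G_\varepsilon)\gtrsim w(I)$. Since $E$ is open, \eqref{eq:g} gives
$$\limsup_{\varepsilon\to0}\int|f_\varepsilon|v_\varepsilon\lesssim A,\qquad\liminf_{\varepsilon\to0}v_\varepsilon(E\cap G_\varepsilon)\gtrsim At\log t.$$
As $|f_\varepsilon|\lesssim\lambda$, we have $\Phi_m(|f_\varepsilon|/\lambda)\lesssim|f_\varepsilon|/\lambda$. By dilation invariance, $\beta_\varepsilon$ and $\beta$ have the same endpoint constant. Hence \eqref{eq:big} yields
$$\varphi^{\rm end}_{\beta,H}(Ct)\gtrsim\lambda\,t\log t\approx t^{m+1}\log t.\qed$$

\section{Dependence on the kernel for $p<2$}\label{sec:riesz}

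\begin{proof}[Proof of Proposition \ref{prop:riesz}]
For $j\in\Z$, let $z_j=(0,j)$, let $Q_j$ be the square of side $1/4$ centered at $z_j$, and put
$$b_j(x)=\log^+\frac1{8|x-z_j|},\qquad b=\sum_jb_j.$$
Small squares meet at most one $Q_j$, and $b$ has bounded averages on large squares. So $b\in\BMO(\R^2)$ and $F_b(t)\lesssim t^{p'}$. Let $s=t^{p'-1}\ge t$ and $Q=[-4,4]^2$. For $k\le t$, the annulus $2^{k+1}Q\setminus2^kQ$ contains some $Q_j$, which occupies a proportion $\gtrsim4^{-s}$ of it. Hence $\Psi_b(t)\gtrsim t^{1/p'}s$ and $F_b(t)\approx t^{p'}$. By Theorem \ref{thm:main}, $\varphi_{b,R_1}+\varphi_{b,R_2}\approx t^{p'}$. It remains to prove that $\varphi_{b,R_1}(t)\lesssim t^2+t^{1/p}s$.

Let $[w]_{A_p}\le t$ and write
$$[b,R_1]f=\sum_j\chi_{2Q_j}[b_j,R_1](f\chi_{2Q_j})+\sum_jb_jR_1(f\chi_{(2Q_j)^c})-\sum_j\chi_{(2Q_j)^c}R_1(b_jf).$$

Each $b_j$ is a $1$-Lipschitz function of $\log|\cdot-z_j|$, so it satisfies \eqref{eq:logF}. The squares $2Q_j$ are disjoint. By Theorem \ref{thm:main}, the first sum therefore has weak norm $\lesssim(t^2+t^{1/p}s)\|f\|_{L^p(w)}$.

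For the second sum, let $h=R_1^\sharp f+Mf$, so that $\|h\|_{L^{p,\infty}(w)}\lesssim t\|f\|_{L^p(w)}$. Kernel smoothness gives $|R_1(f\chi_{(2Q_j)^c})|\lesssim\inf_{Q_j}h$ on $Q_j$. Given $E$, put $e_j=w(E\cap Q_j)/w(Q_j)$. As in \eqref{eq:eQ}, $\int_Eb_jw\lesssim te_j^\eta w(Q_j)$. The union $V_l$ of the squares with $e_j>2^{-l}$ has $w(V_l)\le2^lw(E)$. So the integral of the modulus of the second sum against $w\chi_E$ is at most a constant times
$$t\sum_{l\ge1}2^{-l\eta}\int_{V_l}hw\lesssim t^2\|f\|_{L^p(w)}w(E)^{1/p'}.$$

For the third sum, let $d=1+|x_1|$. If $y\in Q_j$ and $x\notin2Q_j$, then $|x_1-y_1|\le d\lesssim|x-y|$. Thus the kernel of $R_1$ is $\lesssim d(d+|x-y|)^{-3}$, and this majorant is comparable to a constant for $y\in Q_j$. Writing $b_j=\int_0^{1/8}\chi_{B(z_j,r)}\,dr/r$ and using polar coordinates gives $\int b_j|f|\lesssim\int_{Q_j}Mf$. The third sum is therefore pointwise at most a constant times
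$$\int_{\R^2}\frac{d\,Mf(y)}{(d+|x-y|)^3}\,dy\lesssim M(Mf)(x).$$
By Buckley's bounds, its weak norm is $\lesssim t^{1/p}s\|f\|_{L^p(w)}$.
\end{proof}

\end{document}
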